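# ON THE GEOMETRIC MONODROMY OF COMPLEX POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f:\mathbb C^n\to\mathbb C$ be a non-constant polynomial, and let $B_f$ be the smallest finite set outside which $f$ is a $C^\infty$ fiber bundle. Write $F_c=f^{-1}(c)$, fix $c_0\notin B_f$ and put $F=F_{c_0}$. Transport along $\gamma\in\pi_1(\mathbb C\setminus B_f,c_0)$ gives a diffeomorphism $T_\gamma$ of $F$, well defined up to isotopy. A large circle gives $T_\infty=T_\infty(f)$. We call $f$ *trivial at infinity* if it is a trivial $C^\infty$ bundle outside a large disc.

Dimca and Némethi [DN1] proved that if $T_\infty$ acts trivially on $\tilde H_q(F,R)$, then so does every $T_\gamma$. They obtained the same in cohomology over a field or in the absence of torsion. We ask whether this holds for the fibration itself: *if $f$ is trivial at infinity, is it trivial over $\mathbb C\setminus B_f$?* The answer is yes for every $f$ after a small stabilization. Without stabilization it is no in every dimension $n\ge3$.

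Our first result lifts their theorem from homology to the suspension $\Sigma F$.

**Theorem A.** *Let $f$ be any non-constant polynomial.*

*(i) If $\Sigma T_\infty$ is homotopic to the identity, then so is every $\Sigma T_\gamma$.*

*(ii) Fix a generalized homology or cohomology theory $h$ and a degree $q$. If $T_\infty$ acts trivially on $\tilde h_q(F)$, respectively on $\tilde h^q(F)$, then so does every $T_\gamma$.*

In particular the cohomological statement holds for all coefficients, whatever the torsion. Theorem (3.1) below gives a formula for the suspended monodromy in terms of $\Sigma T_\infty$. It leads to the geometric form of the theorem.

**Theorem B.** *Assume one of the following:*

*(a) $f=f_0(x_1,\dots,x_{n-1})+x_n^2$, where $f_0$ is any non-constant polynomial;*

*(b) for some $m\ge1$, the fiber $F$ is $m$-connected and has the homotopy type of a CW complex of dimension at most $2m$.*

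*Then these three conditions are equivalent:*

*(i) $T_\infty$ is homotopic to the identity;*

*(ii) every $T_\gamma$ is homotopic to the identity;*

*(iii) $f$, regarded as a function on $\mathbb C^{n+1}$, is a trivial $C^\infty$ bundle over $\mathbb C\setminus B_f$.*

**Corollary C.** *For any non-constant $f$, the function $f(x)+z_1^2+z_2^2$ on $\mathbb C^{n+3}$ is a trivial $C^\infty$ bundle over $\mathbb C\setminus B_f$ if and only if $\Sigma^2T_\infty(f)$ is homotopic to the identity. This is the case whenever $f$ is trivial at infinity.*

If $f$ is trivial at infinity, the homotopy classes of the $T_\gamma$ define a representation
$$\rho:\pi_1(\mathbb P^1\setminus B_f)\longrightarrow \mathrm{hAut}(F)$$
in the group of homotopy classes of self-equivalences of $F$. By Theorem A, one suspension kills $\rho$. Nevertheless $\rho$ can be faithful.

**Theorem D.** *Let $B\subset\mathbb C$ be a finite set with at least two points. There are polynomials on $\mathbb C^n$, trivial at infinity, of each of the following kinds.*

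*(i) For every $n\ge4$: one with $B_f=B$ and $\rho$ injective.*

*(ii) For $n=3$: one with $B_f=B$ and $\ker\rho$ contained in the commutator subgroup.*

*(iii) For every odd $m$ and suitable $n$: one whose fiber is $m$-connected and has the homotopy type of a complex of dimension $2m+1$, and for which $\rho$ has infinite image. For $m=1$ one can take $n=4$.*

Thus the suspension in Theorem A and the square in Theorem B cannot be omitted, and the bound $2m$ is optimal for every odd $m$. The simplest example is $u+uv+uvy(uv-1)$ on $\mathbb C^3$. We do not know whether $\rho$ can be injective when $n=3$ and $|B_f|\ge3$, nor whether the idle variable in Theorem B(iii) is needed.

The homological theorem for $n=2$ is due to Dimca [D]. Dimca and Saito [DS] reproved the general one over $\mathbb Q$ and studied its analogue on the weight graded pieces. For $n=2$ the geometric question has a positive answer, which can be read off the classification of Neumann and Norbury [NN], completed in [CD]. Indeed, a polynomial on their list either has trivial geometric monodromy or has fibers $\mathbb C\setminus\{0,c,\beta_1,\dots,\beta_{r-1}\}$ with $r\ge2$. In the second case $T_\infty$ is a Dehn twist about an essential curve. So Theorem D settles the question in all the remaining dimensions.

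Section 2 is a non-additive version of the argument of [DN1]. The decomposition used there goes back to Broughton [B]. For sums of polynomials in separate variables, the monodromy at infinity was described in [N] and the homology representation was studied in [DN2]. The examples use point pushing on a punctured plane, and polynomials of the form $\sum y_ig_i$, for which compare [FB].

## 2. A Picard formula with values in a loop space

**(2.1)** Let $B_f=\{b_1,\dots,b_t\}$, where we may assume $t\ge1$. Take $c_0$ off the lines through two points of $B_f$. Number the $b_i$ and choose angles so that
$$\theta_0<\arg(b_1-c_0)<\theta_1<\dots<\arg(b_t-c_0)<\theta_t=\theta_0+2\pi .$$
Let $\Gamma_i$ be the union of the segment $[c_0,b_i]$ and a small closed disc about $b_i$. Let $\gamma_i$ be the usual positive loop in $\Gamma_i$, and let $\delta_k$ be the loop which runs through $\gamma_1,\dots,\gamma_k$ in this order. The $\delta_k$ generate $\pi_1(\mathbb C\setminus B_f,c_0)$. Write $T_{(k)}=T_{\delta_k}$, so that $T_{(t)}=T_\infty$.

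Put $X_i=f^{-1}(\Gamma_i)$ and $X=\bigcup X_i$. The space $X$ is a deformation retract of $\mathbb C^n$, hence contractible. The $X_i$ meet along $F$, which has a collar in each of them. Set
$$W=X/F=\bigvee_{i=1}^t X_i/F .$$
Let $e_k:W\to W$ be the identity on the first $k$ summands and constant on the others. Let $e'_k$ be the complementary map.

**(2.2)** Let $\Pi=[F,\Omega W]$ be the group of free homotopy classes of maps into the loop space. We write it additively, although it need not be abelian. Based self-maps of $W$ act on $\Pi$ on the left and self-maps of $F$ act on the right, both by endomorphisms.

Given $a,b:F\to F$, a homotopy from $a$ to $b$ inside $X$ projects to a family of loops in $W$. Since $X$ is contractible, such a homotopy exists and its class in $\Pi$ depends only on $a$ and $b$. Let $\sigma$ be the class of a homotopy from a constant map $x_0$ to the identity. A homotopy from $a$ to $b$ then has class $-\sigma a+\sigma b$.

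Each element of $\Pi$ defines a map $\Sigma F\to W$ on the unreduced suspension. The map defined by $\sigma$ is a homotopy equivalence, because it comes from an equivalence of pairs $(CF,F)\to(X,F)$.

**(2.3) Lemma.** *For $1\le k\le t$ we have, in $\Pi$,*
$$\sigma T_{(k)}=\sigma+e_k(-\sigma+\sigma T_\infty).$$

*Proof.* Transport along $\delta_t$ is a homotopy in $X$ from the identity to $T_\infty$, so its class is $-\sigma+\sigma T_\infty$. Its first part is a homotopy from the identity to $T_{(k)}$ inside $X_1\cup\dots\cup X_k$. The rest takes place in $X_{k+1}\cup\dots\cup X_t$. The map $e_k$ preserves the first part and collapses the rest. Hence $e_k(-\sigma+\sigma T_\infty)=-\sigma+\sigma T_{(k)}$. ∎

When $F$ is connected, $\Sigma F$ is simply connected and base points play no role. We then identify $W$ with $\Sigma F$ by $\sigma$. This gives $\Pi=[\Sigma F,\Sigma F]$, $\sigma=1$ and $\sigma T=\Sigma T$.

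**(2.4) Lemma.** *If $F$ is connected and $\Pi$ is abelian, then $e_k+e'_k=1$.*

*Proof.* Let $P=X_1\cup\dots\cup X_k$. Parametrize the cone $CF$ from base to apex. Up to homotopy, the inclusion $j:P/F\to W=\Sigma F$ is the map $P\cup CF\to\Sigma F$ that collapses $P$.

For $\alpha,\beta\in\Pi$, pinching the cone half-way factors $(\beta+\alpha)j$ as
$$P\cup CF\longrightarrow (P\cup CF)\vee\Sigma F\xrightarrow{\ (\beta j,\ \alpha)\ }W .$$
So $(\beta+\alpha)j$ depends only on $\beta j$ and $\alpha$. Since $e'_kj$ is constant, we get $(e'_k+e_k)j=e_kj=j$.

In the same way, $(e_k+e'_k)j'=j'$ for the inclusion $j'$ of the other summands. If $\Pi$ is abelian, $e_k+e_k'$ is therefore homotopic to the identity on both parts of the wedge. ∎

## 3. The monodromy at infinity determines the suspended monodromy

We begin with the precise form of Theorem A.

**Theorem (3.1).** *(i) If $F$ is connected, then in $[\Sigma F,\Sigma F]$*
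$$\Sigma T_{(k)}=1+e_k(-1+\Sigma T_\infty),\qquad 1\le k\le t. \tag{$*$}$$

*(ii) For any $F$, $h$ and $q$, the kernel of $T_{\infty*}-1$ on $\tilde h_q(F)$ is the group of invariants of the monodromy representation. The cokernel of $T_\infty^*-1$ on $\tilde h^q(F)$ is the group of coinvariants.*

*Proof.* Part (i) restates (2.3).

An element $\alpha\in\Pi$ induces maps $\alpha_*:\tilde h_q(F)\to\tilde h_{q+1}(W)$ and $\alpha^*:\tilde h^{q+1}(W)\to\tilde h^q(F)$. They are additive in $\alpha$, and they are isomorphisms for $\alpha=\sigma$. Using these isomorphisms as identifications, (2.3) gives
$$T_{(k)*}-1=e_{k*}\,(T_{\infty*}-1),\qquad T_{(k)}^*-1=(T_\infty^*-1)\,e_k^* .$$
Since the $\delta_k$ generate the fundamental group, (ii) follows. ∎

**(3.2)** *Proof of Theorem A.* Part (ii) follows from (3.1)(ii).

If $\Sigma T_\infty\simeq\mathrm{id}$, part (ii) shows that the monodromy acts trivially on $\tilde H_0(F,\mathbb Z)$. The total space of the bundle is connected, so $F$ is connected. Now $(*)$ gives (i). ∎

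Next we add a square. Let $\nu$ be the reflection of $\Sigma F$ which exchanges the two cones.

**(3.3) Proposition.** *Let $g(x,z)=f(x)+z^2$. Then $B_g\subset B_f$. There is a homotopy equivalence between $\Sigma F$ and the generic fiber of $g$ under which $T_\infty(g)$ becomes $\nu\circ\Sigma T_\infty(f)$. If $T_\infty(g)$ is homotopic to the identity, then so is every $T_\gamma(g)$.*

*Proof. Step 1: transport.* Write $G_c=g^{-1}(c)$ and $G=G_{c_0}$, and identify $F$ with $G\cap\{z=0\}$.

Let $c(s)$ be a smooth path in $\mathbb C\setminus B_f$. Let $\phi_s$ be an isotopy of $\mathbb C$ which is the identity near $B_f$, and which near $c(0)$ is a rigid motion taking $c(0)$ to $c(s)$. Every smooth fiber bundle has a complete connection [dH]. Hence $\phi_s$ lifts to an isotopy $\Phi_s$ of $\mathbb C^n$ with $f\Phi_s=\phi_sf$.

The function $(\phi_s(\xi)-c(s))/(\xi-c(0))$ is smooth and nowhere zero on $[0,1]\times\mathbb C$. Let $r_s(\xi)$ be its square root with $r_0=1$. Then
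$$\Psi_s(x,z)=\big(\Phi_s(x),\ r_s(f(x))\,z\big)$$
is a diffeomorphism $G_{c(0)}\to G_{c(s)}$. Applied to the family of small translations, cut off away from $c(0)$, the same formula gives local trivializations of $g$. Thus $B_g\subset B_f$.

Represent $\delta_k$ by a loop $c(s)=c_0+\varrho(s)e^{i\theta(s)}$ which leaves $c_0$ in the direction $\theta_0$, follows a large arc, and returns along the direction $\theta_k$. The rays $c(s)+e^{i\theta(s)}[0,\infty)$ stay at positive distance from $B_f$. Consider the motions
$$\xi\mapsto c(s)+e^{i(\theta(s)-\theta_0)}(\xi-c_0).$$
Cutting off their generating vector field near $B_f$, we get an isotopy $\phi_s$ which agrees with them near the whole initial ray. The resulting $\Psi=\Psi_1$ is the monodromy of $g$ along $\delta_k$, and it restricts to $T_{(k)}$ on $F$.

For $0\le k\le t$ put
$$G_k^\pm=\{(x,z)\in G:\ \pm\mathrm{Re}(e^{-i\theta_k/2}z)\ge0\}.$$
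The map $\Psi$ covers a diffeomorphism of the $z$-plane. Near the line $ie^{i\theta_0/2}\mathbb R$, which lies over the initial ray, this diffeomorphism is the rotation by $(\theta_k-\theta_0)/2$. Therefore $\Psi(G_0^\pm)=G_k^\pm$.

*Step 2: suspension structures.* The projection $z:G\to\mathbb C$ is the pull-back of $f$ by $z\mapsto c_0-z^2$. So $G$ deformation retracts onto $\hat X=\{(x,z)\in G:x\in X\}$, and $G_k^\pm$ deformation retracts onto $\hat X\cap G_k^\pm$.

The space $\hat X$ consists of two copies $X_i^\pm\subset G_0^\pm$ of each $X_i$, all glued along $F$. By the choice of the angles,
$$\hat X\cap G_k^\pm=X_1^\mp\cup\dots\cup X_k^\mp\cup X_{k+1}^\pm\cup\dots\cup X_t^\pm\ \cong\ X. \tag{$**$}$$
In particular $G_k^\pm$ is contractible.

Let $s_k:\Sigma F\to G$ be the inclusion on the equator $F$, and let it send the first cone into $G_k^+$ and the second into $G_k^-$. These conditions determine $s_k$ up to homotopy, and by $(**)$ it is a homotopy equivalence. Step 1 gives
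$$\Psi\circ s_0\simeq s_k\circ\Sigma T_{(k)} .$$
Since $G_t^\pm=G_0^\mp$, we have $s_t\simeq s_0\nu$. This proves the assertion about $T_\infty(g)$.

From now on assume $T_\infty(g)\simeq\mathrm{id}$, that is, $\Sigma T_\infty\simeq\nu$.

*Step 3: $F$ connected.* Take the $s_k$ with values in $\hat X$. Let $\kappa:\hat X\to W$ collapse $\hat X\cap G_k^-$ and project the rest to $X/F$. It is a homotopy equivalence. By $(**)$,
$$\kappa s_k=1,\qquad \kappa s_0=e'_k-e_k\qquad\text{in }\Pi .$$
Thus $\Psi\simeq\mathrm{id}$ if and only if $\Sigma T_{(k)}=e'_k-e_k$.

By assumption $\Sigma T_\infty=-1$. The right action of $T_\infty$ on $\Pi$ is then $\alpha\mapsto-\alpha$. This action is a homomorphism, so $\Pi$ is abelian. Formula $(*)$ and Lemma (2.4) now give
$$\Sigma T_{(k)}=1-2e_k=e'_k-e_k .$$

*Step 4: $F$ disconnected.* The map $T_\infty$ acts as $-1$ on $\tilde H_*(F,\mathbb Z)$. In degree zero this forces $F$ to have two components, exchanged by $T_\infty$. In higher degrees it then forces both components to be acyclic. So $G\simeq\Sigma F\simeq S^1$, and we conclude by Theorem A(ii) applied to $g$ and $H_1$. ∎

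The passage from homotopy to isotopy is a stable range argument in the spirit of Mazur [Ma].

**(3.4) Lemma.** *If $T_\gamma$ is homotopic to the identity, then $T=T_\gamma\times\mathrm{id}$ is smoothly isotopic to the identity of $M=F\times\mathbb C$.*

*Proof.* The vertical tangent bundle of $f^{-1}(\mathbb C\setminus B_f)\times\mathbb C$ is $\ker df\oplus\mathbb C\cong T\mathbb C^n$, which is trivial. In such a trivialization, transport along $\gamma$ joins the Jacobian matrix of $T$ to the constant unit matrix. Since also $T\simeq\mathrm{id}$, the differential $dT$ is homotopic to the identity through fiberwise bijective bundle maps.

On a manifold without compact components, two submersions are homotopic through submersions as soon as their differentials are homotopic through fiberwise surjective bundle maps [P]. So there is a smooth homotopy $H_s:M\to M$ of local diffeomorphisms from $\mathrm{id}$ to $T$.

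For generic $a\in\mathbb C^n$, the function $|x-a|^2+|w|^2$ on $M$ is a proper Morse function. It has finitely many critical points, all of index at most $n-1$ [Mi, §7]. Let $\varphi_\tau$ be the flow of a complete gradient field, and let $N$ be a sublevel set above all critical values. The compact set $C=\bigcap_{\tau\ge0}\varphi_{-\tau}(N)$ is the union of the stable manifolds of the critical points. These have dimension at most $n-1$.

We have $2(n-1)+1<2n=\dim_{\mathbb R}M$. By transversality we may therefore perturb $H_s$, keeping its ends, so that every $H_s$ is injective on $C$. By compactness, all the $H_s$ are then embeddings on one neighbourhood of $C$. This neighbourhood contains $\varphi_{-\tau}(N)$ for large $\tau$. Hence the four embeddings $\mathrm{id}$, $\varphi_{-\tau}$, $T\varphi_{-\tau}$ and $T$ of $N$ in $M$ are isotopic.

By isotopy extension, $T$ is isotopic to a diffeomorphism $T'$ which is the identity on $N$. On any compact set, $\varphi_\tau T'\varphi_{-\tau}$ is the identity for large $\tau$. Letting $\tau$ run from $0$ to $\infty$ gives a smooth isotopy from $T'$ to the identity. ∎

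**(3.5)** *Proof of Theorem B.* In case (a), (i) implies (ii) by (3.3). In case (b), Freudenthal's theorem says that $\Sigma:[F,F]\to[\Sigma F,\Sigma F]$ is bijective, so (i) implies (ii) by Theorem A.

The base $\mathbb C\setminus B_f$ deformation retracts onto a bouquet of circles, so (ii) implies (iii) by (3.4). Clearly (iii) implies (i). ∎

**(3.6)** *Proof of Corollary C.* Apply (3.3) twice. The monodromy at infinity of $f+z_1^2+z_2^2$ becomes $\Sigma^2T_\infty(f)$ composed with the two reflections of $\Sigma^2F=S^1*F$. The product of these reflections is a rotation of $S^1$, hence homotopic to the identity. Theorem B in case (a) completes the proof. ∎

## 4. Some examples

In this section we prove Theorem D. After a translation we may assume $0\in B$. Adding idle variables changes neither triviality at infinity nor $\rho$, so only the smallest $n$ needs to be treated. In each example we show that $B_f\subset B$. Equality follows because the monodromy around each point of $B$ turns out to be non-trivial.

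**(4.1)** Let $D$ be a closed smooth divisor in a complex manifold $M$, with connected components $D_i$. There is an exact sequence
$$H_2(M)\longrightarrow\bigoplus_i\mathbb Z\,[i]\longrightarrow H_1(M\setminus D).$$
The first map records the intersection numbers with the $D_i$, and the second sends $[i]$ to a meridian of $D_i$. So if $D_i$ and $D_j$ have homologous meridians, some class in $H_2(M)$ has intersection vector $[i]-[j]$.

**(4.2) Example** (faithful monodromy in four variables)

Let $|B|\ge3$. Define polynomials $p$ and $a$ by
$$p(\zeta)=\prod_{b\in B}(1-b\zeta)=1-\zeta a(\zeta).$$
On $\mathbb C^4$, with coordinates $u,v,x,y$, put
$$K=1-uv,\qquad \eta=u+xK,\qquad \zeta=v+yK,\qquad f=a(\zeta)+p(\zeta)\,\eta .$$
For $B=\{0,\pm1\}$ this is $f=\zeta+\eta-\eta\zeta^2$. In general,
$$1-f\zeta=p(\zeta)(1-\eta\zeta)=p(\zeta)\,K\,(1-uy-x\zeta). \tag{$***$}$$
The map $c\mapsto\varepsilon=1/c$ identifies $\mathbb P^1\setminus B$ with $\Lambda=\{p\ne0\}\subset\mathbb C$. By $(***)$, $\zeta$ maps $F_c$ into $\Lambda$ when $c\notin B$.

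*A model for the fibers.* Consider the surface
$$S=\{(U,V,Y)\in\mathbb C^3:\ V=1+YK\},\qquad K=1-UV.$$
It is smooth, and $K$ vanishes on it exactly along the line $L=\{U=V=1\}$, to order one. For $\varepsilon\in\Lambda$ put
$$M_\varepsilon=\{(U,V,Y,Z)\in S\times\mathbb C:\ \varepsilon+ZK\in\Lambda\}.$$
For $c=1/\varepsilon\in\mathbb C\setminus B$, define a map $F_c\to M_\varepsilon$ by
$$U=u/c,\quad V=cv,\quad Z=-p(\zeta)(1-uy-x\zeta)/c,\quad Y=c(Z-y).$$
It does land in $M_\varepsilon$: by $(***)$ we have $\zeta=\varepsilon+ZK$, and then $V=c(\zeta-yK)=1+YK$.

In the other direction, put $\zeta=\varepsilon+ZK$ and
$$u=cU,\quad v=V/c,\quad y=Z-Y/c,\quad x=\frac1K\Big(\frac{c-a(\zeta)}{p(\zeta)}-cU\Big).$$
The last bracket vanishes where $K=0$, because $c-a(\varepsilon)=cp(\varepsilon)$. So $x$ is regular.

The two maps are mutually inverse where $K\ne0$. This locus is dense on both sides, since $F_c\cap\{K=0\}$ is the plane $u=c$, $v=1/c$. Hence $F_c\cong M_{1/c}$, algebraically in $c$.

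*Triviality at infinity.* Let $\phi$ be a diffeomorphism of $\Lambda$ which near $\varepsilon$ is the translation by $\varepsilon'-\varepsilon$. Keep $U,V,Y$ and replace $Z$ by
$$\big(\phi(\varepsilon+ZK)-\varepsilon'\big)/K,$$
an expression equal to $Z$ near $K=0$. This defines a diffeomorphism $\hat\phi:M_\varepsilon\to M_{\varepsilon'}$ with $\zeta\hat\phi=\phi\zeta$, and it depends smoothly on parameters.

So the $M_\varepsilon$ form a smooth fiber bundle over all of $\Lambda$, including $\varepsilon=0$. Therefore $B_f\subset B$ and $f$ is trivial at infinity. The monodromy along $\gamma\in\pi_1(\Lambda,\varepsilon)$ is $T=\hat\phi_1$, where $\phi_s$ is an isotopy dragging a small disc along $\gamma$ by translations.

*Faithfulness.* Let $\tilde\Lambda$ be the universal cover of $\Lambda$. Its deck group $\Delta$ is free of rank $|B|-1\ge2$, so it has trivial center. Let $\tilde M\to M_\varepsilon$ be the pull-back of this cover by $\zeta$.

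The divisor $K=0$ in $\tilde M$ has one component $D_i$ for each point $i\in\tilde\Lambda$ over $\varepsilon$. Its complement is $(S\setminus L)\times\tilde\Lambda$. Thus $\tilde M$ is connected, and all the meridians are homologous.

Lifting the isotopy $\phi_s$ gives a lift $\tilde\phi$ of $\phi_1$ that commutes with $\Delta$. Together with $T$, it defines a lift $\tilde T$ which commutes with $\Delta$ and carries $D_i$ to $D_{\tilde\phi(i)}$, preserving coorientations.

Suppose that $T\simeq\mathrm{id}$. Lifting the homotopy gives a second lift $T'$ of $T$, which is homotopic to the identity and commutes with $\Delta$. The two lifts differ by a central element of $\Delta$, so $\tilde T=T'$. Hence $\tilde T$ acts trivially on $H_2(\tilde M)$. By (4.1),
$$[\tilde\phi(i)]-[\tilde\phi(j)]=[i]-[j]\quad\text{for all } i,j.$$
So $\tilde\phi(i)=i$. This says that $\gamma$ lifts to a closed loop in $\tilde\Lambda$, that is, $\gamma=1$. This proves Theorem D(i) for $|B|\ge3$.

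For the other two examples we use the following trivialization.

**(4.3) Lemma.** *Let $\mathbb C^*$ act linearly on $\mathbb C^d$. Let $u$ be a coordinate of weight one, and let $\ell,g_1,\dots,g_s$ be invariant polynomials such that $\ell$ maps $\{g_1=\dots=g_s=0\}$ into $B$. Then $f=u+\ell+\sum y_ig_i$ on $\mathbb C^{d+s}$ is trivial at infinity, and $B_f\subset B$.*

*Proof.* Let $O\subset\mathbb C$ be a small disc about a point outside $B$, or the exterior of a large disc. Choose a smooth map $\psi:\mathbb C\to\mathbb C\setminus O$ equal to the identity near $B$. The functions
$$\chi_i=(\ell-\psi(\ell))\,\bar g_i\Big/\sum_j|g_j|^2$$
are smooth and invariant, and $\ell=\psi(\ell)+\sum\chi_ig_i$.

For $c\in O$, the invariant function $\lambda=c-\psi(\ell)$ has no zeros. The diffeomorphism
$$(\xi,y)\mapsto\big(\lambda^{-1}\cdot\xi,\ \lambda^{-1}(y+\chi)\big),$$
where the dot denotes the action, carries $F_c$ onto the fixed hypersurface $u+\sum y_ig_i=1$. It depends smoothly on $c$. ∎

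**(4.4) Example** (infinite monodromy in three variables)

Let $q(\ell)=\prod_{b\in B}(\ell-b)$ and
$$f=u+uv+y\,q(uv).$$
Lemma (4.3) applies, with $\ell=uv$ and $v$ of weight $-1$. Since $0\in B$, $u$ divides $f$. So for $c\notin B$,
$$F_c=\{(u,\ell,y):\ u\ne0,\ \ u+\ell+y\,q(\ell)=c\}.$$
Setting $u=e^s$ gives connected infinite cyclic covers $\tilde F_c$, which form a bundle over $\mathbb C\setminus B$.

The divisor $q(\ell)=0$ in $\tilde F_c$ has components $\{\ell=b,\ s=\tau\}$, indexed by the pairs $[b,\tau]$ with $b\in B$ and $e^\tau=c-b$. Its complement is $\mathbb C\times(\mathbb C\setminus B)$, with coordinates $(s,\ell)$. By (4.1), for each $b$ some class in $H_2(\tilde F_c)$ has intersection vector $[b,\tau]-[b,\tau+2\pi i]$.

These divisors sweep out a closed submanifold transverse to the fibers, so transport preserves intersection numbers. Transport along $\gamma$ therefore replaces $\tau$ by $\tau+2\pi i\,w_b$ in this vector, where $w_b$ is the winding number of $\gamma$ about $b$.

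If $T_\gamma\simeq\mathrm{id}$, then the transport on $\tilde F_c$ is homotopic to a deck transformation $s\mapsto s+2\pi iN$. Hence $w_b=N$ for all $b$, which means that $\gamma=0$ in $H_1(\mathbb P^1\setminus B)$. This proves Theorem D(ii). It also proves D(i) for $|B|=2$, where the fundamental group is abelian.

**(4.5) Example** (highly connected fibers)

Let $r\ge1$. On $\mathbb C^{3r}$ take a coordinate $u$ of weight $1$, coordinates $v,w_1,\dots,w_r$ of weight $-1$, and coordinates $P_2,\dots,P_r,Q_2,\dots,Q_r$ of weight $0$. Put
$$P_1=1-uv,\qquad Q_1=1-u\sum_{i=1}^r w_iP_i,\qquad f=u+Q_1+\sum_{i,j=1}^r y_{ij}P_iQ_j .$$
Here $n=3r+r^2$.

The common zero set $Z$ of the $P_iQ_j$ is the disjoint union of $Z_0=\{Q=0\}$ and $Z_1=\{P=0\}$, and $Q_1=b$ on $Z_b$. By (4.3), $f$ is trivial at infinity and $B_f\subset\{0,1\}$.

*The fiber.* Both $Z_b$ are smooth of codimension $r$. The action gives $Z_b\cong\mathbb C^*\times Z_b'$, with first coordinate $u$. Here $Z_1'=\mathbb C^{2r-1}$ and $Z'_0=\{\sum w_iP_i=1\}\simeq S^{2r-1}$.

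Let $c\ne0,1$. The projection $\pi:F_c\to\mathbb C^{3r}$ is a bundle of affine spaces over the complement of $Z$. On $Z_b\times\mathbb C^{r^2}$ we have $f=u+b$, which is a submersion. So $\pi$ is transverse to $Z$, and $\pi^{-1}(Z)=Z^c\times\mathbb C^{r^2}$, where $Z^c$ is the union of the slices $Z_b\cap\{u=c-b\}$. Comparing the Thom isomorphisms for $\pi^{-1}(Z)$ and $Z$ gives
$$\tilde H_j(F_c)\cong H_{j+1-2r}(Z,Z^c)\cong H_{j-2r}(Z'_0\sqcup Z'_1).$$
This is $\mathbb Z^2$ for $j=2r$, it is $\mathbb Z$ for $j=4r-1$, and it vanishes otherwise.

The group $\pi_1(F_c)$ is a quotient of $\pi_1(\mathbb C^{3r}\setminus Z)$. The latter is trivial for $r\ge2$. For $r=1$ it is normally generated by meridians of $Z_0$ and $Z_1$, which bound discs in $F_c$ by transversality. So $F_c$ is $(2r-1)$-connected and has the homotopy type of a complex of dimension $4r-1$.

*The monodromy.* Choose homotopy equivalences $\mu:\mathbb C^r\setminus0\to S^{2r-1}$ and $\mu':\mathbb C^*\to S^1$ that send to the base point every vector whose first coordinate has positive real part. On $E=f^{-1}(\mathbb C\setminus\{0,1\})$ define two maps to $S^{2r-1}\wedge S^1=S^{2r}$:
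$$a_0=\mu(Q)\wedge\mu'\big(u/f\big),\qquad a_1=\mu(P)\wedge\mu'\big(u/(f-1)\big).$$
Where $u=0$ we have $P_1=Q_1=1$. Where $Q=0$ we have $u/f=1$, and where $P=0$ we have $u/(f-1)=1$. So near any point at which one factor is undefined, the other is the base point. Both maps thus extend continuously to $E$. Let $\alpha_0,\alpha_1\in H^{2r}(E)$ be the pull-backs of a generator.

Let $\gamma$ be the loop $c=\frac12e^{iN\theta}$ with $N\ne0$, and let $E_\gamma\to S^1$ be the pulled-back bundle. Given unit vectors $P,Q\in\mathbb C^r$, a number $u$ with $|u|=1$, and $\theta$, set
$$v=(1-P_1)/u,\qquad w_i=(1-Q_1)\bar P_i/u,\qquad y_{ij}=(c-u-Q_1)\bar P_i\bar Q_j .$$
This defines a map $S^{2r-1}\times S^{2r-1}\times S^1\times S^1\to E_\gamma$. Denote by $[P],[Q],[u],[\theta]$ the cohomology generators of the four factors. Up to sign, $\alpha_0$ pulls back to $[Q]([u]-N[\theta])$ and $\alpha_1$ pulls back to $[P][u]$. Their product is $\pm N$ times a top generator. So $\alpha_0\cup\alpha_1\neq0$ on $E_\gamma$.

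If $T_\gamma$ were homotopic to the identity, we would have $E_\gamma\simeq F\times S^1$. On that space all products of two classes of degree $2r$ vanish, since $H^{2r-1}(F)=H^{4r}(F)=0$. Hence the monodromy about $0$ has infinite order in $\mathrm{hAut}(F)$. This proves Theorem D(iii) with $m=2r-1$.
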